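\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\homeo}{\mathsf{Homeo}}
\DeclareMathOperator{\rep}{\mathsf{Rep}_{\operatorname{irr}}}
\DeclareMathOperator{\supp}{\mathsf{Supp}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the realisation theorem for Deroin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group actions on the real line, Deroin space, reversible elements}

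\begin{document}

\begin{abstract}
Brum, Matte Bon, Rivas, and Triestino proved that every expansive, freely reversible, topologically free flow without fixed points on a compact metrisable space of dimension 1 is the Deroin space of a finitely generated group. We give a shorter and more elementary proof. It uses a different group, whose local subgroups are generated by elements conjugate to their inverses. This property forces them to have fixed points in every action on the line, and the classification of actions follows quickly.

\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85. Secondary 20F60, 37E05, 37B05.}
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group. Its actions on the real line without global fixed points, taken up to semi-conjugacy, are parametrised by the orbits of a flow on a compact space, called the \emph{Deroin space} of $G$. This object originates in the works of Deroin \cite{Deroin} and of Deroin, Kleptsyn, Navas, and Parwani \cite{DKNP}; its definition is recalled in \S\ref{s-Deroin}. Computing it amounts to classifying all actions of $G$ on the line, and this has been done for few groups.

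Brum, Matte Bon, Rivas, and Triestino \cite{BMRT} showed that a large class of flows nevertheless occurs. A flow is \emph{topologically free} if its non-periodic points are dense. It is \emph{freely reversible} if some involution without fixed points is a flow equivalence between the flow and its time-reverse. The purpose of this note is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{BMRT}}]\label{t-main}
Let $Y$ be a compact metrisable space of topological dimension $1$, and let $\Phi$ be a flow on $Y$ which is expansive, has no fixed points, and is freely reversible and topologically free. Then there is a faithful action of a finitely generated group $G$ on $Y$, by homeomorphisms preserving every $\Phi$-orbit, such that $(Y,\Phi)$ is $G$-equivariantly flow equivalent to the Deroin space of $G$.
\end{thm}

\begin{rem}
Topological freeness will be used only to see that the action on $Y$ is faithful.
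\end{rem}

\subsection*{On the proof}
As in \cite{BMRT}, the group $G$ acts on the quotient $Z$ of $Y$ by the involution, and has a subgroup $G_U$ for each open set $U\subset Z$. From a minimal action of $G$ on $\R$ one builds an equivariant map $\R\to Z$, by recording which subgroups $G_U$ move a given point. The difficulty is that the groups $G_U$ need not be finitely generated, so their actions on the line are hard to control.

In \cite{BMRT} this is overcome by extending Thompson's group $F$ by germs from the central extension of Thompson's group $T$. One then proves that certain groups of locally constant functions always have minimal sets, and applies Malyutin's theorem on centralisers. Periodic orbits need a separate argument on central extensions, and fragmentation is proved by isotopy and approximation.

We need none of these steps. Say that an element $u$ of a group is \emph{reversible} if $wuw^{-1}=u^{-1}$ for some element $w$ of the group. In any action on the line, such a $w$ must move every component of the support of $u$ off itself. We adjoin to Thompson's group one explicit homeomorphism and its mirror image, so that each $G_U$ is generated by reversible elements. The observation above then shows that small subgroups $G_U$ have fixed points (Lemma \ref{l-fixed}), and that disjoint open sets give disjoint supports (Lemma \ref{l-disjoint}). The same fixed points let us treat periodic and non-periodic orbits at once. Fragmentation is almost immediate, because $G$ is defined by generators. The background results that we use are the suspension model for one-dimensional expansive flows, textbook properties of $F$, and the basic theory of minimal sets on the line.

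\subsection*{Sources of the ideas}
Besides the general plan, we owe to \cite{BMRT} the idea of enlarging $F$, and Lemma \ref{l-dense} is a streamlined version of the argument with unlinked intervals in \cite[\S 5.3]{BMRT}. Thompson-like groups on suspensions are due to Matte Bon and Triestino \cite{MBT}, following Hyde and Lodha \cite{HL}, and their dihedral version to Le Boudec and Matte Bon \cite{LBMB}. The option of defining such groups by generators is pointed out in \cite{MBT}. Our proofs of fragmentation on an interval and of finite generation are adapted from that paper, which was in turn inspired by Matui \cite{Matui}. Recovering a map from the fixed sets of local subgroups is a method used by Militon \cite{Militon} and by Chen and Mann \cite{CM}. The behaviour of reversible elements on the line is classical, see for instance \cite{Triestino}.

\section{Preliminaries}

\subsection{Actions on the line}
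All actions on $\R$ are by elements of $\homeo_0(\R)$, the group of increasing homeomorphisms. The \emph{support} $\supp H$ of a homeomorphism, or of a group of homeomorphisms, is the open set of points that it moves. A \emph{semi-conjugacy} is a non-decreasing equivariant map. An action is \emph{minimal} if all its orbits are dense, and a semi-conjugacy between minimal actions is always a homeomorphism \cite[Lemma A.4]{KKM}. The next statement is standard, see \cite[Proposition 2.1.12]{Navas} and \cite[Lemma 3.5.18]{DNR}.

\begin{prop}\label{p-minimal}
For any action of a finitely generated group $H$ on $\R$, one of the following holds.
\begin{enumerate}
\item There is a closed discrete orbit, possibly a single point. It is fixed pointwise by $[H,H]$.
\item There is a non-empty closed invariant set $\Lambda$ which is contained in all the others. Collapsing its gaps gives a semi-conjugacy to a minimal action.
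\end{enumerate}
\end{prop}

\begin{lem}\label{l-elementary}
The following hold in $\homeo_0(\R)$.
\begin{enumerate}
\item\label{i-reversible} If $wuw^{-1}=u^{-1}$, then $w(J)\cap J=\varnothing$ for every component $J$ of $\supp u$. In particular $u$ has a fixed point, and $u$ fixes every fixed point of $w$.
\item\label{i-nested} If two subgroups $H_1,H_2$ commute and $J_i$ is a component of $\supp H_i$, then $J_1$ and $J_2$ are nested or disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{i-reversible} The map $w$ permutes the components of $\supp u$, and $u-\id$ has opposite signs on $J$ and on $w(J)$.

\eqref{i-nested} Otherwise each of the two intervals contains an endpoint of the other. The group $H_2$ permutes the components of $\supp H_1$ and fixes a point of $J_1$, so it preserves $J_1$. Hence it fixes the endpoint of $J_1$ lying in $J_2$, which is absurd.
\end{proof}

\subsection{The Deroin space}\label{s-Deroin}
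We follow the conventions of \cite[\S 3]{BMRT}. Let $\rep(G;\R)$ be the space of actions of $G$ on $\R$ without global fixed points, with the compact-open topology. It carries a flow $\Psi$ and an action of $G$, given by
\[\Psi^s(\rho)(g)(t)=\rho(g)(t+s)-s,\qquad g.\rho=\Psi^{\rho(g)(0)}(\rho).\]
An action is \emph{cyclic} if its image is an infinite cyclic group of translations. Two actions are \emph{pointed semi-conjugate} if they admit semi-conjugacies $h_1,h_2$ to a common minimal or cyclic action, with $h_1(0)=h_2(0)$.

\begin{dfn}\label{d-Deroin}
A \emph{Deroin space} for a finitely generated group $G$ is a compact $\Psi$-invariant set $\mathcal D\subset\rep(G;\R)$ of minimal or cyclic actions, such that each $\rho\in\rep(G;\R)$ is pointed semi-conjugate to exactly one element of $\mathcal D$.
\end{dfn}

A \emph{flow equivalence} from $(Y_1,\Phi_1)$ to $(Y_2,\Phi_2)$ is a homeomorphism $e$ such that, for each $y\in Y_1$, we have $e(\Phi_1^t y)=\Phi_2^{\tau_y(t)}e(y)$ for some $\tau_y\in\homeo_0(\R)$ fixing $0$. One speaks of \emph{the} Deroin space because it is unique up to equivariant flow equivalence. We will check Definition \ref{d-Deroin} directly. Our group will be perfect, so it has no cyclic actions. In that case, an action $\rho$ is pointed semi-conjugate to a minimal action $\rho'$ exactly when some semi-conjugacy from $\rho$ to $\rho'$ fixes $0$.

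\subsection{Reversible flows as suspensions}
The \emph{suspension} of a homeomorphism $\varphi$ of $X$ is the quotient of $X\times\R$ by $T(x,t)=(\varphi x,t-1)$, with the flow $\Phi^s[x,t]=[x,t+s]$. By a \emph{subshift} we mean an expansive homeomorphism of a totally disconnected compact metrisable space. We use two classical results, see Bowen and Walters \cite{BW} and Keynes and Sears \cite{KS}.
\begin{itemize}
\item A flow without fixed points on a compact metrisable space of dimension 1 is flow equivalent to the suspension of a homeomorphism of a totally disconnected compact metrisable space.
\item Expansiveness is invariant under flow equivalence, and a suspension flow is expansive if and only if the underlying homeomorphism is.
\end{itemize}

\begin{prop}\label{p-model}
A flow as in Theorem \ref{t-main} is flow equivalent to the suspension of a subshift $(X,\varphi)$ having an involution $\sigma$, such that $\sigma\varphi\sigma=\varphi^{-1}$ and the map $\hat\sigma[x,t]=[\sigma x,-t]$ has no fixed points.
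\end{prop}
\begin{proof}
We may assume that $(Y,\Phi)$ is a suspension over a totally disconnected space $X_0$, with height function $\theta\colon Y\to\R/\Z$. Let $\iota$ be the reversing involution, so that $\iota(\Phi^ty)=\Phi^{-\tau_y(t)}\iota(y)$ with $\tau_y\in\homeo_0(\R)$ fixing $0$. The function $\psi=\theta-\theta\circ\iota$ satisfies
\[\psi\circ\iota=-\psi,\qquad \psi(\Phi^ty)=\psi(y)+\alpha(y,t),\quad\text{where }\alpha(y,t)=t+\tau_y(t).\]
By homotopy lifting, the real function $\alpha$ is continuous and is an additive cocycle. Each $\alpha(y,\cdot)$ is an increasing homeomorphism, so the formula $\Phi_1^{\alpha(y,t)}y=\Phi^ty$ defines a time change $\Phi_1$ of $\Phi$. It satisfies $\psi\circ\Phi_1^s=\psi+s$, and therefore $\iota\,\Phi_1^s=\Phi_1^{-s}\iota$.

Let $\varphi$ and $\sigma$ be the restrictions of $\Phi_1^1$ and $\iota$ to $X=\psi^{-1}(0)$. The map $[x,t]\mapsto\Phi_1^tx$ identifies the suspension of $\varphi$ with $(Y,\Phi_1)$, and $\hat\sigma$ with $\iota$. In a small flow box of the original suspension, $X$ meets each orbit segment at most once. Thus $X$ embeds locally in $X_0$, and is totally disconnected. Finally, $\varphi$ is expansive because $\Phi_1$ is.
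\end{proof}

From now on we fix such a triple $(X,\varphi,\sigma)$, and $(Y,\Phi)$ denotes its suspension.

\section{A finitely generated group acting on the suspension}

\subsection{An enlargement of Thompson's group}
Let $F_c\le\homeo_0(\R)$ be the group of compactly supported \emph{dyadic PL} homeomorphisms: they have finitely many breakpoints, all dyadic, and their slopes are powers of $2$. We need the following facts, see \cite[\S\S 3--4]{CFP}.
\begin{itemize}
\item The group $F_c\cong[F,F]$ is simple and non-abelian.
\item For a compact interval $L$ with dyadic endpoints, the subgroup $F_L\cong F$ of elements supported in $L$ is finitely generated.
\item Any two such intervals are related by an increasing dyadic PL homeomorphism.
\end{itemize}
All the elements of $F_c$ required below are obtained by gluing maps of the last kind.

Choose $a\in F_{[0,1]}$ with $a(t)>t$ on $(0,1)$, and a non-trivial $c\in F_c$ supported in the interval $J_0=(\frac12,a(\frac12))$. Let $(k_n)_{n\in\Z}$ be the $6$-periodic sequence with
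\[(k_0,\dots,k_5)=(1,1,0,-1,-1,0).\]
Define $b\in\homeo_0(\R)$ to be $a^nc^{k_n}a^{-n}$ on each of the disjoint intervals $a^n(J_0)$, and the identity elsewhere. As $k_n=k_{n-1}+k_{n+1}$ and $k_{n+3}=-k_n$, we have
\begin{equation}\label{e-relations}
b=(aba^{-1})(a^{-1}ba),\qquad a^3ba^{-3}=b^{-1}.
\end{equation}
Let $\bar b$ be the conjugate of $b$ by $t\mapsto-t$, which satisfies similar relations, and set
\[\Gamma=\langle F_c,b,\bar b\rangle.\]
This group is normalised by $t\mapsto-t$. It is also normalised by integer translations, since these agree with an element of $F_c$ on any compact set.

For a bounded open interval $I$, let $\Gamma_I$ be the subgroup of elements of $\Gamma$ whose support has closure contained in $I$. Note that any compact subset of $I$ can be sent into any open subinterval of $I$ by an element of $F_c\cap\Gamma_I$. We call this \emph{compression}.

\begin{lem}\label{l-Gamma}
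Let $I$ be a bounded open interval.
\begin{enumerate}
\item\label{i-perfect} The group $\Gamma_I$ is perfect, and is generated by its reversible elements.
\item\label{i-sandwich} If $J$ is an open interval with $\overline J\subset I$, then $\Gamma_J\le H\le\Gamma_I$ for some finitely generated group $H$.
\item\label{i-cover} If $I$ is a union of open intervals $I_j$, then the subgroups $\Gamma_{I_j}$ generate $\Gamma_I$.
\end{enumerate}
\end{lem}
\begin{proof}
We first prove \eqref{i-perfect} for $\Gamma$ itself. It is perfect because $F_c$ is, and because \eqref{e-relations} kills $b$ and $\bar b$ in the abelianisation. Its reversible elements generate a normal subgroup $N$ containing $b$ and $\bar b$. If $f\in F_c$ is supported in $J_0$ and does not commute with $c$, then $[b,f]=[c,f]$ is a non-trivial element of $N\cap F_c$. By simplicity $F_c\le N$, so $N=\Gamma$.

Now take $g\in\Gamma_I$ and any $g_1,\dots,g_n\in\Gamma$. There is $f\in F_c$ which is the identity on $\supp g$ and sends the closure of each $\supp g_i$ into $I$. Conjugation by $f$ fixes $g$ and moves all the $g_i$ into $\Gamma_I$. So an expression of $g$ as a product of commutators, or of reversible elements, can be moved into $\Gamma_I$ together with the reversing elements. This gives \eqref{i-perfect}.

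The same argument shows that $\Gamma_J$ is generated by $F_c\cap\Gamma_J$ and the $F_c$-conjugates of $b$ and $\bar b$ which lie in $\Gamma_J$. A conjugate $fbf^{-1}$ depends only on $f|_{[0,1]}$, and it lies in $\Gamma_J$ exactly when $f([0,1])\subset J$. Hence any two of these are conjugate under $F_c\cap\Gamma_J$, and likewise for $\bar b$. So $\Gamma_J=\langle F_c\cap\Gamma_J,b',\bar b'\rangle$ for two elements $b',\bar b'$. For \eqref{i-sandwich}, take $H=\langle F_L,b',\bar b'\rangle$ with $J\subset L\subset I$.

For \eqref{i-cover}, compactness and induction reduce us to the case where $I=I_1\cup I_2$ and neither interval contains the other. Then any element of $\Gamma_I$ can be conjugated into $\Gamma_{I_1}$ by an element of $\Gamma_{I_2}$, which pushes the relevant end of its support into $I_1\cap I_2$.
\end{proof}

\subsection{The group and its local subgroups}
The maps $T(x,t)=(\varphi x,t-1)$ and $R(x,t)=(\sigma x,-t)$ generate an infinite dihedral group $D$. Its action on $X\times\R$ is properly discontinuous, and it is free since $\hat\sigma$ has no fixed points. So the projection
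\[\pi\colon X\times\R\to Z:=(X\times\R)/D=Y/\langle\hat\sigma\rangle\]
is a covering map onto a compact metrisable space.

A \emph{box} is a set $B=C\times I$, with $C$ clopen and $I$ a bounded open interval, whose $D$-translates are pairwise disjoint. If $|I|<1$, then $C\times I$ is a box for every clopen set $C$ of small enough diameter. Indeed, only finitely many non-trivial elements of $D$ fail to move $I$ off itself; they are reflections, and by freeness they have no fixed points in $X$.

Given a box $C\times I$ and $f\in\Gamma_I$, let $f_C$ be the homeomorphism of $X\times\R$ which commutes with $D$, equals $\id\times f$ on $C\times I$, and is the identity outside the $D$-translates of this box. The map $f\mapsto f_C$ is a homomorphism, and we write $\Gamma(C,I)$ for its image. For $f,f'\in\Gamma_I$ and clopen sets $E,E'\subset C$ we have
\begin{equation}\label{e-rules}
f_C=f_E\,f_{C\smallsetminus E},\qquad f'_C\,f_E\,(f'_C)^{-1}=(f'ff'^{-1})_E,\qquad [f_E,f'_{E'}]=[f,f']_{E\cap E'}.
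\end{equation}

\begin{dfn}
For a box $B=C\times I$, let $G_B$ be the group generated by all $\Gamma(E,I)$ with $E\subset C$ clopen. For an open set $U\subset Z$, let $G_U$ be the group generated by all $G_B$ with $\pi(B)\subset U$. We set $G=G_Z$.
\end{dfn}

The group $G$ commutes with $D$, so it acts on $Y$ and on $Z$. Its elements have the form $g(x,t)=(x,g_x(t))$ with $g_x\in\homeo_0(\R)$. The normalisation properties of $\Gamma$ give $G_{d(B)}=G_B$ for $d\in D$. They also show that near any point, each $g\in G$ agrees with $\id\times\gamma$ for some $\gamma\in\Gamma$: this holds for the generators and is stable under products.

\begin{prop}\label{p-local}
Let $U,V\subset Z$ be open.
\begin{enumerate}
\item\label{g-rev} The group $G_U$ is perfect, and is generated by its reversible elements.
\item\label{g-move} If $\pi(x,t)\notin U$, then $G_U$ fixes $(x,t)$. If $\pi(x,t)\in U$, then $\{g_x(t):g\in G_U\}$ is dense in a neighbourhood of $t$. If $U\cap V=\varnothing$, then $G_U$ and $G_V$ commute.
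\item\label{g-frag} If $U$ is a union of open sets $U_j$, then the $G_{U_j}$ generate $G_U$. Moreover $G_{\pi(B)}=G_B$ for every box $B$.
\item\label{g-conj} For every $g\in G$ we have $gG_Ug^{-1}=G_{g(U)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Item \eqref{g-rev} follows from Lemma \ref{l-Gamma}\eqref{i-perfect}, and \eqref{g-move} from the definition and compression.

Next, given an open cover of a box $B'$, the group $G_{B'}$ is generated by the groups $G_{B''}$, where $B''\subset B'$ is a box lying in a member of the cover. To see this for a generator $f_E$, take a Lebesgue number for the cover on a compact neighbourhood of $E\times\overline{\supp f}$ in $B'$. Then cut $E$ into small clopen sets, and write $f$ as a product of elements supported in short intervals by Lemma \ref{l-Gamma}\eqref{i-cover}.

Applying this to the covers $\{\pi^{-1}(U_j)\}$ and $\{d(B)\}_{d\in D}$ gives \eqref{g-frag}. It also shows that $G_U$ is generated by groups $G_B$, with $B=C\times I$ so small that $g=\id\times\gamma$ on $B$ for some $\gamma\in\Gamma$. For such $B$, the set $g(B)=C\times\gamma(I)$ is a box and $gG_Bg^{-1}=G_{g(B)}$. Thus $gG_Ug^{-1}\le G_{g(U)}$, and \eqref{g-conj} follows by symmetry.
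\end{proof}

\subsection{Finite generation}

\begin{prop}\label{p-fg}
The group $G$ is finitely generated.
\end{prop}
\begin{proof}
Set $J=(0,\frac14)$, $I_1=(0,\frac34)$ and $I_2=(\frac12,\frac54)$. Note that $X\times J$ is a box. Fix open intervals $I_i^+\supset\overline{I_i}$ of length less than $1$. Take a finite clopen partition $\mathcal P$ of $X$, so fine that its $\varphi$-translates separate points and that $C\times I_i^+$ is a box for all $C\in\mathcal P$ and $i=1,2$. By Lemma \ref{l-Gamma}\eqref{i-sandwich}, some finitely generated subgroup $G_0\le G$ contains all the groups $\Gamma(C,I_i)$ with $C\in\mathcal P$.

Let $E\subset C\in\mathcal P$ be clopen, and let $J'$ be an open subinterval of $I_i$. By compression, every element of $\Gamma(E,I_i)$ is conjugate into $\Gamma(E,J')$ by an element of $\Gamma(C,I_i)\le G_0$. Taking $J'=J$, $I_1\cap I_2$ and $J+1$, we see that if $G_0$ contains one of the groups
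\begin{equation}\label{e-four}
\Gamma(E,J),\qquad\Gamma(E,I_1),\qquad\Gamma(E,I_2),\qquad\Gamma(E,J+1)=\Gamma(\varphi E,J),
\end{equation}
then it contains all four.

Let $\mathcal B$ be the family of clopen sets $E\subset X$ with $\Gamma(E,J)\le G_0$. It contains $\mathcal P$. By \eqref{e-rules} and the perfectness of $\Gamma_J$, it is a Boolean algebra. By \eqref{e-four}, it contains $\varphi\mathcal P$, and for all clopen $E$ and all $C\in\mathcal P$ it contains $E\cap C$ if and only if it contains $\varphi E\cap\varphi C$. Hence $\mathcal B$ is $\varphi$-invariant. It therefore separates points, and consists of all clopen sets. Using \eqref{e-four} again, $G_0$ contains each $G_{C\times I_i}$. The sets $\pi(C\times I_i)$ cover $Z$, so $G_0=G$ by Proposition \ref{p-local}\eqref{g-frag}.
\end{proof}

\section{Actions of $G$ on the line}

\subsection{Identification of the Deroin space}
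For $y=[x,t]\in Y$, define an action $\rho_y$ of $G$ on $\R$ by
\[\rho_y(g)(s)=g_x(t+s)-t.\]
This depends only on $y$, since $G$ commutes with $T$. By Proposition \ref{p-local}\eqref{g-move}, every closed $\rho_y$-invariant set is open, so $\rho_y$ is minimal. The heart of the proof is the converse.

\begin{thm}\label{t-classification}
Every minimal action of $G$ on $\R$ is conjugate to some $\rho_y$ by an increasing homeomorphism.
\end{thm}

We first explain how this implies the main theorem.

\begin{proof}[Proof of Theorem \ref{t-main}]
By Proposition \ref{p-model} we may work with the suspension $(Y,\Phi)$. The group $G$ is finitely generated and preserves every $\Phi$-orbit. An element acting trivially on $Y$ fixes each $(x,t)$ with $[x,t]$ non-periodic. Such points are dense, so the action is faithful.

It is clear from its formula that $q\colon y\mapsto\rho_y$ is continuous and $G$-equivariant, and that $q\circ\Phi^s=\Psi^s\circ q$. So it suffices to show that each $\rho\in\rep(G;\R)$ is pointed semi-conjugate to $\rho_y$ for exactly one $y\in Y$. Indeed, $q$ is then a homeomorphism onto its image, and this image is a Deroin space.

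As $G$ is perfect, $\rho$ has no closed discrete orbit. By Proposition \ref{p-minimal} and Theorem \ref{t-classification}, there is a semi-conjugacy $m$ from $\rho$ to some $\rho_{y_0}$. Then $m-m(0)$ fixes $0$, and is a semi-conjugacy from $\rho$ to $\rho_y$ for $y=\Phi^{m(0)}y_0$.

For uniqueness, let $y\ne y'$. We claim that some $g\in G$ satisfies
\[\rho_y(g)(0)>0>\rho_{y'}(g)(0).\]
If $y'=\hat\sigma y$, then $\rho_{y'}(g)(0)=-\rho_y(g)(0)$ for all $g$, and the claim is clear. Otherwise the images of $y$ and $y'$ in $Z$ have disjoint neighbourhoods $U$ and $U'$, and Proposition \ref{p-local}\eqref{g-move} provides $g$ in $G_UG_{U'}$. If $\rho$ had semi-conjugacies fixing $0$ to both $\rho_y$ and $\rho_{y'}$, then $\rho(g)(0)$ would be both positive and negative.
\end{proof}

It remains to prove Theorem \ref{t-classification}. We fix a minimal action $\rho$ of $G$ on $\R$, and write $g\xi$ for $\rho(g)(\xi)$. Unless stated otherwise, fixed points and supports now refer to $\rho$. For an open set $U\subset Z$, we put $S(U)=\supp\rho(G_U)$.

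\subsection{Fixed points of local subgroups}

\begin{lem}\label{l-fixed}
Every $z\in Z$ has an open neighbourhood $U$ such that $G_U$ has a fixed point.
\end{lem}
\begin{proof}
Write $z=\pi(x,t)$ and take a box $C\times I$ around $(x,t)$. Choose disjoint open subintervals $I',I''$ of $I$, and an open interval $J\ni t$ with $\overline J\subset I'$. We show that $G_{C\times J}$ has a fixed point.

Suppose first that $\Gamma(C,J)$ fixes a point $\xi$. If $wuw^{-1}=u^{-1}$ in $\Gamma_J$ and $E\subset C$ is clopen, then $w_C$ conjugates $u_E$ to its inverse. By Lemma \ref{l-elementary}\eqref{i-reversible}, $u_E$ fixes $\xi$. The elements $u_E$ generate $G_{C\times J}$, so we are done.

Suppose now that $\Gamma(C,J)$ has no fixed point. Take a finitely generated group $H$ with $\Gamma(C,J)\le H\le\Gamma(C,I')$. Since $\Gamma(C,J)\le[H,H]$, the second case of Proposition \ref{p-minimal} holds for $H$, and gives a set $\Lambda$. Any reversible element of $G_{C\times I''}$ commutes with $H$ and has a fixed point. Its fixed set is thus non-empty, closed and $H$-invariant, so it contains $\Lambda$. Hence $G_{C\times I''}$ fixes $\Lambda$ pointwise. By compression, $G_{C\times J}$ is conjugate to a subgroup of $G_{C\times I''}$, so it also has a fixed point.
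\end{proof}

Minimality of $\rho$ lets us place the fixed point wherever we like.

\begin{lem}\label{l-dense}
For every $z\in Z$ and every non-empty open interval $J\subset\R$, there is an open neighbourhood $U$ of $z$ such that $G_U$ has a fixed point in $J$.
\end{lem}
\begin{proof}
Say that a non-empty open interval is \emph{bad at $z$} if it is contained in $S(U)$ for every open $U\ni z$, and \emph{bad} if it is bad at some point. We have to show that there are no bad intervals.

If $J_1$ and $J_2$ intersect and are bad at $z_1$ and $z_2$ respectively, then $J_1\cup J_2$ is bad at $z_1$ or at $z_2$. This is clear when $z_1=z_2$. If it failed with $z_1\neq z_2$, we could find disjoint neighbourhoods $U_i\ni z_i$ such that neither $S(U_i)$ contains $J_1\cup J_2$. The components of $S(U_1)$ and $S(U_2)$ containing $J_1$ and $J_2$ would be neither disjoint nor nested, against Lemma \ref{l-elementary}\eqref{i-nested}.

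The union of all bad intervals is open, and it is invariant by Proposition \ref{p-local}\eqref{g-conj}. If it is non-empty, it equals $\R$. Each $[-n,n]$ is then covered by a finite chain of bad intervals, so $(-n,n)$ is bad at some point $z_n$. Every open neighbourhood $U$ of a cluster point of $(z_n)$ then satisfies $S(U)=\R$. This contradicts Lemma \ref{l-fixed}.
\end{proof}

\begin{lem}\label{l-disjoint}
If $U,V\subset Z$ are disjoint open sets, then $S(U)\cap S(V)=\varnothing$.
\end{lem}
\begin{proof}
Let $v\in G_V$, and let $J$ be a component of its support. The group $G_U$ commutes with $v$, so each of its elements either preserves $J$ or moves it off itself. By Lemma \ref{l-dense} and Proposition \ref{p-local}\eqref{g-frag}, $G_U$ is generated by elements having a fixed point in $J$. Hence $G_U$ preserves $J$. The same holds with $U$ and $V$ exchanged.

Suppose that $\xi\in S(U)\cap S(V)$. Then $\xi$ is moved by some $v\in G_V$, and by some $u\in G_U$ such that $wuw^{-1}=u^{-1}$ with $w\in G_U$. Let $J_u$ and $J_v$ be the components of the supports of $u$ and $v$ containing $\xi$. As $v$ preserves $J_u$, we have $J_v\subset J_u$. But $w$ preserves $J_v$, whereas it moves $J_u$ off itself by Lemma \ref{l-elementary}\eqref{i-reversible}. This is a contradiction.
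\end{proof}

\subsection{From supports to a conjugacy}

\begin{prop}\label{p-map}
There is a continuous $G$-equivariant map $h\colon\R\to Z$ such that $h^{-1}(U)=S(U)$ for every open set $U\subset Z$.
\end{prop}
\begin{proof}
For $\xi\in\R$, let $K(\xi)$ be the set of $z\in Z$ such that $\xi\in S(U)$ for every open $U\ni z$. If an open set $U$ misses $K(\xi)$, then it is a union of open sets $U_j$ with $G_{U_j}$ fixing $\xi$, and so $G_U$ fixes $\xi$ by Proposition \ref{p-local}\eqref{g-frag}. Therefore $\xi\in S(U)$ if and only if $U$ meets $K(\xi)$.

Taking $U=Z$ shows that $K(\xi)$ is non-empty. By Lemma \ref{l-disjoint} it is a single point, which we call $h(\xi)$. We get $h^{-1}(U)=S(U)$, so $h$ is continuous. Equivariance follows from Proposition \ref{p-local}\eqref{g-conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-classification}]
Lift $h$ through the covering $\pi$ to a map $\tilde h\colon\R\to X\times\R$. As $X$ is totally disconnected, $\tilde h(\xi)=(x,k(\xi))$ for some $x\in X$ and some continuous $k\colon\R\to\R$.

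We first check that $\tilde h$ is equivariant. By Lemma \ref{l-fixed} and Proposition \ref{p-local}\eqref{g-frag}, it is enough to consider $g\in G_U$, where $G_U$ has a fixed point $\xi_0$. Then $h(\xi_0)\notin U$, so $g$ fixes $\tilde h(\xi_0)$. Thus $g\circ\tilde h$ and $\tilde h\circ\rho(g)$ are two lifts of the same path which agree at $\xi_0$, and they coincide. In other words,
\[k(g\xi)=g_x(k(\xi))\qquad\text{for all }g\in G\text{ and }\xi\in\R.\]

Next we show that $k$ has no local extremum, strict or not. Let $\xi_1<\xi<\xi_2$. By Lemma \ref{l-dense}, $h(\xi)$ has a neighbourhood $U$ such that $G_U$ has fixed points in both $(\xi_1,\xi)$ and $(\xi,\xi_2)$. The $G_U$-orbit of $\xi$ is then contained in $(\xi_1,\xi_2)$. By Proposition \ref{p-local}\eqref{g-move}, its image under $k$ contains points on both sides of $k(\xi)$, as required.

It follows that $k$ is strictly monotone. Replacing $\tilde h$ by $R\circ\tilde h$ if necessary, we may assume that it is increasing. Its image is an open interval invariant under the minimal action $\rho_{[x,0]}$, hence all of $\R$. So $k$ conjugates $\rho$ to $\rho_{[x,0]}$.
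\end{proof}

\end{document}
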